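\documentclass[twoside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{The rapid mixing regime of Glauber dynamics on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sly and Zhang showed that the Glauber dynamics for $k$-colorings of the regular tree mixes in $O(n\log n)$ steps under non-reconstruction when $k$ is large, and extended this to spin systems obeying a connectivity condition. For every spin system, with arbitrary hard constraints, we give a necessary and sufficient condition for $O(n\log n)$ mixing under all boundary conditions at the root. When it fails, the mixing time is $\Omega(n\log^2n)$. The upper bound uses a depth-weighted entropy and covers systems with no uniform log-Sobolev inequality.

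For colorings with free boundary the condition becomes explicit. For every $k\ge4$, rapid mixing is equivalent to non-reconstruction for all but at most two degrees. The conjecture that non-reconstruction always suffices is false. Three colors need $\Omega(n^2)$ steps on every tree, and four colors on the $7$-ary tree have non-reconstruction but need $n^{1+c}$ steps.
\end{abstract}

\section{Introduction}

The speed of the Glauber dynamics on a tree depends on how much the leaves reveal about the root. For proper $k$-colorings of the $n$-vertex complete $d$-ary tree with free boundary, Sly and Zhang \cite{SZ} conjectured that non-reconstruction implies rapid mixing, meaning a mixing time of $O(n\log n)$. They proved this for sufficiently large $k$. We characterize rapid mixing for all $k\ge3$ and $d\ge2$. Besides reconstruction, one explicit threshold enters. For $k\ge4$ let
\begin{equation}\label{eq:phi}
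\varphi_d(p)=\sum_{i=0}^{k-2}(-1)^i\binom{k-2}{i}\Big(1-\frac{ip}{k-1}\Big)^d,\qquad
d_k=\min\{d:\varphi_d(p)\ge p\text{ for some }p\in(0,1]\}.
\end{equation}

\begin{thm}\label{thm:col}
Fix $k\ge4$ and $d\ge2$, and consider $k$-colorings of the $n$-vertex $d$-ary tree.
\begin{enumerate}
\item[(i)] If the model has non-reconstruction and $d<d_k$, the mixing time is $O(n\log n)$. In every other case it is $\Omega(n\log^2n)$.
\item[(ii)] The model has reconstruction for $d\ge d_k+2$. Hence, for $d\notin\{d_k,d_k+1\}$, the mixing time is $O(n\log n)$ if and only if the model has non-reconstruction.
\end{enumerate}
\end{thm}

Neither the restriction $k\ge4$ nor the exception in (ii) can be dropped.

\begin{thm}\label{thm:small}
\begin{enumerate}
\item[(i)] For $k=3$ the mixing time is $\Omega(n^2)$ on every $n$-vertex tree.
\item[(ii)] For $k=4$ the mixing time on the $d$-ary tree is $O(n\log n)$ if and only if $d\le6$. For $d=7$ the model has non-reconstruction, and the mixing time is $\Omega(n^{1+c})$ for some $c>0$.
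\end{enumerate}
\end{thm}

Three-colorings of the binary tree have non-reconstruction \cite{GP}, so each part disproves the conjecture. By the preprint \cite{OAI}, part (i) gives counterexamples for $d=3,4$ as well.

\subsection{Previous work}

No single-site dynamics on a graph of bounded degree mixes faster than order $n\log n$ \cite{HS}. On trees, Berger, Kenyon, Mossel and Peres \cite{BKMP} showed that the mixing time is polynomial and that a relaxation time of $O(n)$ implies non-reconstruction. Martinelli, Sinclair and Weitz \cite{MSW,MSW2} derived log-Sobolev inequalities from spatial mixing, and obtained rapid mixing of colorings for $k\ge d+3$. With fewer colors, the order of the mixing exponent was found in \cite{GJK,LM}. Tetali, Vera, Vigoda and Yang \cite{TVVY} located a transition at $k\sim d/\log d$, and Bhatnagar, Vera, Vigoda and Weitz \cite{BVVW} proved rapid mixing of a block dynamics above it.

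The closest work is \cite{SZ}. Using the non-reconstruction bound of \cite{Sly}, it gives rapid mixing for large $k$ and $d\le k(\log k+\log\log k+\beta)$, where $\beta<1-\log 2$. Together with \cite{SZ2}, it covers the whole non-reconstruction regime once $k$ exceeds an unspecified constant. The upper bound in Theorem~\ref{thm:col}(i) can also be deduced from the general theorem of \cite{SZ}. What is new for colorings is the converse, part (ii), and Theorem~\ref{thm:small}.

For small $k$, Gu and Polyanskiy \cite{GP} proved non-reconstruction when $d<\log k/\log\frac{k}{k-1}$. For four colors this gives $d\le4$. Theorem~\ref{thm:small} reaches $d=7$, and the numerical results of \cite{MM} put the onset of reconstruction at $d=8$. We do not locate the reconstruction threshold in general. In particular, for $k\ge5$ outside the range of \cite{SZ2}, we do not decide whether $d_k$ and $d_k+1$ are true exceptions.

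\subsection{General spin systems}

A spin system on a tree is given by an ergodic reversible kernel $M$ on $[k]$, whose zero entries are hard constraints. Let $\lambda$ be its eigenvalue of second largest modulus. The general theorem of \cite{SZ} gives rapid mixing under three assumptions: non-reconstruction, $d\lambda^2<1$, and a connectivity condition. The last one asks that any three spins have a common compatible spin, and that the root can be moved to every spin with probability tending to one.

Our theorem makes no assumption on $M$. The leaves are free, and a \emph{root condition} either leaves the root free or attaches to it a parent with a fixed spin. Suppose the dynamics may update only the first $l$ levels. It is then confined to the communicating class of the initial configuration. Let $\epsilon_l$ be the squared maximal correlation between this class and the spin of the root, maximized over root conditions (see Section~\ref{sub:comp}).

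\begin{thm}\label{thm:gen}
For every ergodic reversible $M$ and every $d\ge2$, exactly one of the following holds on the $n$-vertex $d$-ary trees.
\begin{enumerate}
\item[(A)] $\epsilon_l$ decays exponentially. Under every root condition, the relaxation time is $O(n)$ and the mixing time is $O(n\log n)$.
\item[(B)] $\epsilon_l>1/(4l+4)$ for all $l\ge1$. Under the worst root condition, the relaxation time and the mixing time are $\Omega(n\log^2n)$.
\end{enumerate}
Thus mixing is rapid under all root conditions if and only if $\sum_l\epsilon_l<\infty$.
\end{thm}

To compare this with \cite{SZ}, sample a configuration $\sigma$. Let $q_l$ be the probability that some configuration agreeing with $\sigma$ from level $\lfloor l/2\rfloor$ on cannot be reached from $\sigma$ by updates in the first $l$ levels, again maximized over root conditions.

\begin{cor}\label{cor:static}
If $M$ has reconstruction or $d\lambda^2\ge1$, the mixing time with a free root is $\Omega(n\log^2n)$. If $M$ has non-reconstruction, $d\lambda^2<1$ and $q_l=o(1/l)$, then (A) holds.
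\end{cor}

So the first two assumptions of \cite{SZ} are necessary. The third makes $q_l$ doubly exponentially small, and is stronger than needed. Without hard constraints $q_l=0$, and the corollary is an equivalence. We do not know whether the free root is always slow in case (B), although it is for colorings and whenever $q_l=o(1/l)$.

The proofs in \cite{MSW,SZ} establish a uniform log-Sobolev inequality. Example~\ref{ex:nolsi} shows that this inequality can fail in case (A). The general bound of the log-Sobolev constant by the spectral gap (\cite{MSW}, see also \cite{CGG}) loses a factor of the height and gives only $O(n\log^2n)$. Our main tool, Theorem~\ref{thm:gapmix}, passes from the gap to the mixing time without this loss.

\section{Preliminaries}

\subsection{Definition of model}

Let $T$ be a finite tree with root $\rho$, $n$ vertices and height $h$. We write $|x|$ for the depth of $x$, $\bar x$ for its parent, $T_x$ for its subtree, and $\tilde T_x=T_x\setminus\{x\}$. Let $B_{x,l}$ and $L_{x,l}$ be the sets of vertices of $T_x$ at distance less than $l$ and exactly $l$ from $x$. We drop $x$ when $x=\rho$. Outside Theorem~\ref{thm:small}(i), Lemma~\ref{lem:irr}, and Theorem~\ref{thm:gapmix} with its proof, $T$ is the complete $d$-ary tree.

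Let $\pi$ be the stationary law of $M$ and put $M(\varnothing,\cdot)=\pi$. The Gibbs measure with root condition $b\in[k]\cup\{\varnothing\}$ is
\[
\mu^b(\sigma)=M(b,\sigma_\rho)\prod_{x\ne\rho}M(\sigma_{\bar x},\sigma_x).
\]
The free root is $b=\varnothing$. We write $\mu$ when $b$ is understood, and consider only configurations of positive measure. Spins $a,a'$ are \emph{compatible} if $M(a,a')>0$, and $\pmin$ is the smallest positive value of $M(b,a)$. Colorings correspond to $M(a,a')=1_{a\ne a'}/(k-1)$, with $\lambda=-1/(k-1)$. Constants $c,C>0$ depend only on $M$ and $d$ unless stated otherwise.

For $A\subset T$, let $\mu_A$ be conditional expectation given the spins outside $A$. It is an orthogonal projection in $L^2(\mu)$, whose norm we denote by $\|\cdot\|$. If $A,A'$ are nested, or are disjoint and not joined by an edge, then $\mu_A\mu_{A'}=\mu_{A'}\mu_A=\mu_{A\cup A'}$.

\subsubsection{Glauber dynamics and mixing time}

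The Glauber dynamics is the chain $P=\frac1n\sum_x\mu_x$. A \emph{move} is a change of one spin that keeps the measure positive. The mixing time $\tmix$ is the first time at which the total variation distance to $\mu$ is at most $1/(2e)$ from every initial state. Let $\tau^b(T)$ be the least $\tau\ge1$ such that
\[
\Var f\le\tau\,\mathcal E(f)\quad\text{for all }f,\qquad\text{where }\mathcal E(f)=\sum_x\|f-\mu_xf\|^2 .
\]
For the $d$-ary tree of height $h$ we write $\tau_h^b$, and $\tau_h=\max_b\tau_h^b$. If $\tau^b(T)>1$, the relaxation time is $n\tau^b(T)$, and \cite[Chapter 12]{LP} gives
\begin{equation}\label{eq:lower}
\tmix\ge n\tau^b(T)-1.
\end{equation}

\begin{lem}[\cite{SZ}]\label{lem:irr}
The Glauber dynamics is irreducible for every $T$ and $b$.
\end{lem}
\begin{proof}
For $b\in[k]$, induct on the height. Give every child of the root the spin $b$ by moves in its own subtree, change the root as required, and then adjust the subtrees. For $b=\varnothing$, note that the supports of $\mu^a$ and $\mu^{a'}$ meet when $M^2(a,a')>0$, and that $M^2$ is irreducible.
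\end{proof}

\subsubsection{Reconstruction}

With a free root, let $R_l(a)=\mu(\sigma_\rho=a\mid\sigma_{L_l})/\pi(a)$ and $\chi_l=\E\|R_l-1\|_\pi^2$, where $\|\cdot\|_\pi$ is the norm of $L^2(\pi)$. The sequence $\chi_l$ is non-increasing. The model has \emph{non-reconstruction} if $\chi_l\to0$, and \emph{reconstruction} otherwise. Reconstruction persists when $d$ is increased.

\subsection{Components}\label{sub:comp}

The \emph{$A$-component} of $\sigma$ is the set of configurations reachable from $\sigma$ by moves in $A$. As in the component dynamics of \cite{SZ}, let $\mu_A^*$ be conditional expectation given the $A$-component. It is the orthogonal projection onto the functions fixed by $\mu_y$ for all $y\in A$.

\begin{defn*}
For $1\le j\le l$, on a $d$-ary tree of height at least $l$, let
\[
r^b(j,l)=\sup\big\{\|\mu^*_{B_l}g\|:\ g\text{ depends only on }\sigma_{B_j},\ \mu^b(g)=0,\ \|g\|\le1\big\}.
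\]
Put $r(j,l)=\max_br^b(j,l)$ and $\epsilon_l=r(1,l)^2$.
\end{defn*}

By the Markov property these numbers do not depend on the height.

\subsection{Outline of proof}

Theorem~\ref{thm:gen} follows from three statements. The first holds on every tree, with no bound on the degrees.

\begin{thm}\label{thm:gapmix}
Let $T$ have $n\ge2$ vertices and height $h$, and let $\tau=\max_{x,b}\tau^b(T_x)$. Under every root condition,
\[
\tmix\le Cn\,(\tau^2\log n+\tau h),
\]
where $C$ depends only on $\pmin$.
\end{thm}

The other two compare the spectral gap with $r(j,l)$ in both directions.

\begin{lem}\label{lem:suff}
If $\lceil(l+1)/j\rceil\,r(j,l)^2\le1/4$ for some $1\le j\le l$, then $\sup_h\tau_h<\infty$.
\end{lem}

\begin{lem}\label{lem:nec}
For all $1\le j\le l\le h$ and all $b$,
\[
r^b(j,l)\le2\cdot2^{-(l-j-1)/((d+1)\sqrt{\tau^b_h})}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
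If $\sup_h\tau_h<\infty$, then Lemma~\ref{lem:nec} and Theorem~\ref{thm:gapmix} give (A). Otherwise the hypothesis of Lemma~\ref{lem:suff} fails for all $j$ and $l$. Taking $j=1$ gives $\epsilon_l>1/(4l+4)$. Taking $l=2j$ gives $r(j,2j)>1/4$. For $j=\lfloor h/2\rfloor$, Lemma~\ref{lem:nec} then gives $\sqrt{\tau_h}\ge(j-1)/(3d+3)$, and (B) follows from \eqref{eq:lower}.
\end{proof}

Section~\ref{sec:entropy} proves Theorem~\ref{thm:gapmix}, and Section~\ref{sec:gap} proves the two lemmas. Corollary~\ref{cor:static} is proved in Section~\ref{sec:static}. Section~\ref{sec:col} treats colorings.

\section{From the spectral gap to rapid mixing}\label{sec:entropy}

We show that a version of the entropy which gives more weight to deep vertices contracts at each step. Let $f$ be a probability density with respect to $\mu$. By continuity we may assume $f>0$. Write $\Ent f=\mu(f\log f)$, let $\KL$ denote relative entropy, and put
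\[
H_A(f)=\Ent f-\Ent(\mu_Af)=\KL\big(f\mu\,\|\,(\mu_Af)\mu\big).
\]
The last expression shows that $H_A$ is convex in $f$. Define
\[
D_x=H_{\{x\}},\qquad K_x=H_{\tilde T_x},\qquad I_x=H_{T_x}-K_x .
\]
Given the spins $\omega$ outside $T_x$, let $u$ and $m$ be the conditional laws of $\sigma_x$ under $f\mu$ and $\mu$. The law $m$ has the form $M(b,\cdot)$, so its positive entries are at least $\pmin$. By the chain rule,
\begin{equation}\label{eq:I}
I_x(f)=\E\KL(u\|m)\le\log(1/\pmin),
\end{equation}
where $\E$ averages $\omega$ under $f\mu$. The first lemma follows the entropy decomposition of \cite{MSW}.

\begin{lem}\label{lem:dec}
We have $\Ent\le\sum_{y\in T}I_y$, $\;K_x\le\sum_{y\in\tilde T_x}I_y$, and $\;I_x\le\frac{8\tau}{\pmin}\sum_{y\in T_x}D_y$.
\end{lem}
\begin{proof}
Given $\sigma_x$, the subtrees of the children of $x$ are independent. Tensorization of entropy gives $K_x\le\sum_{y:\bar y=x}H_{T_y}=\sum_{y:\bar y=x}(I_y+K_y)$. Induction and $\Ent=I_\rho+K_\rho$ give the first two bounds.

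For the third, fix $\omega$ and let $f_\omega$ be the conditional density on $T_x$. Hellinger distance decreases under taking marginals, so under $\mu(\cdot\mid\omega)$,
\[
\KL(u\|m)\le\sum_a\frac{(u_a-m_a)^2}{m_a}\le\frac4{\pmin}\sum_a(\sqrt{u_a}-\sqrt{m_a})^2
\le\frac4{\pmin}\big\|\sqrt{f_\omega}-1\big\|^2\le\frac8{\pmin}\Var\sqrt{f_\omega}.
\]
Apply the Poincar\'e inequality on $T_x$, use $\Var\sqrt g\le\Ent g$ at each site, and average over $\omega$.
\end{proof}

An update at $x$ can push entropy into the descendants of $x$ and so increase $K_x$. The next lemma bounds this flux by the square root of the dissipation, in the spirit of Holley and Stroock \cite{HoS}.

\begin{lem}\label{lem:flux}
For all $x,y\in T$,
\[
K_x(\mu_yf)-K_x(f)\le
\begin{cases}
-D_y(f)&\text{if }y\in\tilde T_x,\\
0&\text{if }y\notin T_x,\\
\frac3{\pmin}\sqrt{D_x(f)I_x(f)}&\text{if }y=x.
\end{cases}
\]
\end{lem}
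\begin{proof}
If $y\in A$, then $H_A(\mu_yf)=H_A(f)-D_y(f)$. This gives the first case. In the second case $\mu_y$ commutes with $\mu_{\tilde T_x}$, and the claim is the data processing inequality.

For the third case let $g=\mu_xf$. The identity above with $A=T_x$ gives
\[
K_x(g)-K_x(f)=I_x(f)-I_x(g)-D_x(f).
\]
The law of $\omega$ is the same under $f\mu$ and $g\mu$. Let $v$ be the law of $\sigma_x$ given $\omega$ under $g\mu$. Data processing gives $\E\KL(u\|v)\le D_x(f)$. Also
\[
\KL(u\|m)-\KL(v\|m)=\KL(u\|v)+\sum_a(u_a-v_a)\log\frac{v_a}{m_a}.
\]
Hence $K_x(g)-K_x(f)$ is at most the expectation of the last sum.

A term of that sum is positive only if $v_a$ lies between $u_a$ and $m_a$. If $u_a>v_a>m_a$, use
\[
u_a-v_a\le2(\sqrt{u_a}-\sqrt{v_a}),\qquad\log\frac{v_a}{m_a}\le\frac{v_a-m_a}{m_a}.
\]
If $u_a<v_a<m_a$, use
\[
v_a-u_a\le2\sqrt{v_a}\,(\sqrt{v_a}-\sqrt{u_a}),\qquad\log\frac{m_a}{v_a}\le\frac{m_a-v_a}{\sqrt{m_av_a}}.
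\]
In both cases the term is at most $\frac2{\pmin}|\sqrt{u_a}-\sqrt{v_a}|\,|u_a-m_a|$. Now $\sum_a(\sqrt{u_a}-\sqrt{v_a})^2\le\KL(u\|v)$, and $\sum_a(u_a-m_a)^2\le2\KL(u\|m)$ by Pinsker's inequality. The Cauchy--Schwarz inequality finishes the proof, since $2\sqrt2<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gapmix}]
Let $\theta=\pmin^3/(576\tau)$ and $W_x=(1+\theta)^{|x|}$, and set
\[
\Phi=\Ent+\theta\sum_xW_xK_x,\qquad\mathcal D=\sum_xW_xD_x,\qquad\mathcal I=\sum_xW_xI_x .
\]
The weights satisfy
\[
1+\theta\sum_{x:\,y\in\tilde T_x}W_x=W_y,\qquad\sum_{x:\,y\in T_x}W_x\le\frac{2W_y}{\theta}.
\]
Lemma~\ref{lem:dec} therefore gives
\begin{equation}\label{eq:PhiID}
\Phi\le\mathcal I\le\frac{16\tau}{\pmin\theta}\,\mathcal D .
\end{equation}
By Lemma~\ref{lem:flux}, an update at $y$ changes $\Phi$ by at most $-W_yD_y+\frac{3\theta}{\pmin}W_y\sqrt{D_yI_y}$. Summing over $y$ and using Cauchy--Schwarz and \eqref{eq:PhiID},
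\[
\sum_y\big(\Phi(\mu_yf)-\Phi(f)\big)\le-\mathcal D+\frac{3\theta}{\pmin}\sqrt{\mathcal D\mathcal I}
\le-\Big(1-12\sqrt{\theta\tau/\pmin^3}\Big)\mathcal D=-\frac{\mathcal D}2 .
\]
Since $\Phi$ is convex, it follows that $\Phi(Pf)\le(1-\kappa/n)\Phi(f)$ with $\kappa=\pmin\theta/(32\tau)$. By \eqref{eq:I} and \eqref{eq:PhiID}, every density $f$ satisfies
\[
\Ent(P^tf)\le\Phi(P^tf)\le e^{-\kappa t/n}\,n\,e^{\theta h}\log(1/\pmin).
\]
Pinsker's inequality gives $\tmix\le\frac n\kappa(\log n+\theta h+C)$, which is the stated bound.
\end{proof}

\section{Proofs of Lemmas \ref{lem:suff} and \ref{lem:nec}}\label{sec:gap}

The first proof adapts the variance argument of \cite{MSW} to components, taking $j$ levels at a time.

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Fix $h$ and $b$. Let $r=r(j,l)$ and $s=\lceil(l+1)/j\rceil$, and let $V$ be the set of vertices whose depth is a multiple of $j$. For $x\in V$ define the orthogonal projections
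\[
\Delta_x=\mu_{T_x\setminus B_{x,j}}-\mu_{T_x},\qquad Q_x=\mu_{T_x\setminus B_{x,sj}}-\mu_{T_x},\qquad\Pi_x=\mu^*_{B_{x,l}} .
\]
Projections belonging to different vertices of one level commute. Hence, as quadratic forms,
\[
\mu_{T_x\setminus B_{x,(i+1)j}}-\mu_{T_x\setminus B_{x,ij}}
=\prod_{y\in L_{x,ij}}(\mu_{T_y}+\Delta_y)-\prod_{y\in L_{x,ij}}\mu_{T_y}\le\sum_{y\in L_{x,ij}}\Delta_y .
\]
Summing over $i$ gives
\begin{equation}\label{eq:vardec}
\|Q_xf\|^2\le\sum_{y\in V\cap B_{x,sj}}\|\Delta_yf\|^2,\qquad\Var f\le S:=\sum_{y\in V}\|\Delta_yf\|^2 .
\end{equation}

Given the spins outside $T_x$, the function $\Delta_xf$ has mean zero and depends only on $\sigma_{B_{x,j}}$. So $\|\Delta_x\Pi_x\|=\|\Pi_x\Delta_x\|\le r$. If $T_x$ has height less than $l$ this still holds, because $\Pi_x=\mu_{T_x}$ by Lemma~\ref{lem:irr}.

No edge joins $B_{x,l}$ to $T_x\setminus B_{x,sj}$, so $\Pi_x$ commutes with $Q_x$. Since $\Delta_x=\Delta_xQ_x$, we get $\Delta_xf=\Delta_x(f-\Pi_xf)+\Delta_x\Pi_xQ_xf$, and therefore
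\[
\|\Delta_xf\|^2\le2\|f-\Pi_xf\|^2+2r^2\|Q_xf\|^2 .
\]
Each $y\in V$ lies in at most $s$ of the sets $B_{x,sj}$ with $x\in V$. By \eqref{eq:vardec} and $2r^2s\le\frac12$, summing over $x$ gives $S\le4\sum_{x\in V}\|f-\Pi_xf\|^2$.

The dynamics on a $B_{x,l}$-component is irreducible and belongs to a finite list of chains determined by $M,d,l$. Hence $\|f-\Pi_xf\|^2\le C_l\sum_{y\in B_{x,l}}\|f-\mu_yf\|^2$ for a constant $C_l$, and $\Var f\le4lC_l\,\mathcal E(f)$.
\end{proof}

The second proof is the Chebyshev polynomial argument of Gosset and Huang \cite{GH} for frustration-free Hamiltonians. It was applied to lattice Glauber dynamics in \cite{MSoW}. Its first step is the detectability lemma, proved as in \cite{AAV}.

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
Let $\delta=1/((d+1)^2\tau_h^b)\le1$. Let $P_e$ and $P_o$ be the products of the $\mu_y$ over vertices of even and of odd depth, and let $G=P_oP_eP_o$.

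Take $u=P_ou$ of mean zero. List the even vertices as $z_1,z_2,\dots$ and put $u_i=\mu_{z_i}\cdots\mu_{z_1}u$. Then $\sum_i\|u_i-u_{i-1}\|^2=\|u\|^2-\|P_eu\|^2$. For odd $y$, the quantity $\|u_i-\mu_yu_i\|$ vanishes at $i=0$. At step $i$ it does not increase unless $z_i$ is adjacent to $y$, and then it increases by at most $\|u_i-u_{i-1}\|$. Degrees are at most $d+1$, so
\[
\mathcal E(P_eu)\le(d+1)^2\big(\|u\|^2-\|P_eu\|^2\big).
\]
The Poincar\'e inequality gives $(1+\delta)\|P_eu\|^2\le\|u\|^2$. Thus the spectrum of $G$ on functions of mean zero lies in $[0,1/(1+\delta)]$.

Let $\Pi=\mu^*_{B_l}$. Suppose $u$ is fixed by every $\mu_y$ with $|y|\ge i$, where $i\le l$. Then $P_eu$ is obtained from $u$ by applying only projections $\mu_y$ with $|y|<i$. So $\Pi P_eu=\Pi u$, and $P_eu$ is fixed by every $\mu_y$ with $|y|\ge i+1$. The same holds for $P_o$.

Now let $g$ have mean zero and depend only on $\sigma_{B_j}$, and let $m=\lfloor(l-j)/2\rfloor$. For $1\le t\le m$, the operator $G^t=(P_oP_e)^tP_o$ has at most $l-j+1$ factors, so $\Pi G^tg=\Pi g$. Hence $\Pi g=\Pi\,w(G)g$ for every polynomial $w$ of degree at most $m$ with $w(1)=1$. Take $w(t)=\mathsf T_m(2(1+\delta)t-1)/\mathsf T_m(1+2\delta)$, where $\mathsf T_m$ is the Chebyshev polynomial. Then
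\[
\|\Pi g\|\le\frac{\|g\|}{\mathsf T_m(1+2\delta)}\le2(1+\sqrt\delta)^{-2m}\|g\|\le2\cdot2^{-(l-j-1)\sqrt\delta}\|g\|.\qedhere
\]
\end{proof}

\section{Comparison with reconstruction}\label{sec:static}

The following lemma is a form of the theorem of Janson and Mossel \cite{JM}. We give a short proof that allows hard constraints.

\begin{lem}\label{lem:chi}
If $M$ has non-reconstruction and $d\lambda^2<1$, then $\chi_l$ decays exponentially.
\end{lem}
\begin{proof}
Split $\sigma_{L_{l+1}}$ into the parts $Y_1,\dots,Y_d$ below the children of the root, and let $Q$ be the product of their laws. Put $U_i(a)=\mu(Y_i\mid\sigma_\rho=a)/\mu(Y_i)$ and $u_i=\|U_i-1\|_\pi$. Under $Q$ the $U_i$ are independent copies of $MR_l$. They are bounded, and satisfy $\pi(U_i)=1$, $\E_QU_i=1$ and $\E_Qu_i^2\le\lambda^2\chi_l$. With $U=\prod_iU_i$ and $Z=\pi(U)$, Bayes' formula gives
\[
\chi_{l+1}=\E_Q\big[\Var_\pi(U)/Z\big],
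\]
where $0/0=0$.

Let $A=\sum_i(U_i-1)$ and $S=\sum_{i<j}u_iu_j$. Then $U=1+A+O(S)$ and $Z=1+O(S)$. When $S$ is less than a small constant, this yields
\[
\Var_\pi(U)/Z\le\|A\|_\pi^2+CS\sum_iu_i .
\]
The same bound holds for larger $S$, because the left side is at most $\max_aU(a)\le C$. No $u_i$ appears in $S\sum_iu_i$ with a power above two. Taking expectations therefore gives $\chi_{l+1}\le d\lambda^2\chi_l+C\chi_l^{3/2}$, and the lemma follows from $\chi_l\to0$.
\end{proof}

\begin{lem}\label{lem:epsq}
For $l\ge2$ and $m=\lfloor l/2\rfloor$ we have $\epsilon_l\le C(\chi_m+q_l)$.
\end{lem}
\begin{proof}
Fix $b$, and let $g=g(\sigma_\rho)$ have mean zero and norm one. Let $A$ be the event that all configurations agreeing with $\sigma$ outside $B_m$ lie in one $B_l$-component. This event depends only on the spins outside $B_m$, and $\mu^*_{B_l}(1_Ag)=\mu^*_{B_l}(1_A\mu_{B_m}g)$. So
\[
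\|\mu^*_{B_l}g\|\le\|\mu_{B_m}g\|+\|g\|_\infty\sqrt{q_l}.
\]
Here $\|g\|_\infty\le\pmin^{-1/2}$. The probability $\mu^b(\sigma_\rho=a\mid\sigma_{L_m})$ is proportional to $M(b,a)R_m(a)$, so it differs from $M(b,a)$ by at most $C\|R_m-1\|_\pi$. Since $\mu^b\le\mu^\varnothing/\pmin$, we get $\|\mu_{B_m}g\|^2\le C\chi_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:static}]
The second assertion follows from Lemmas~\ref{lem:chi} and~\ref{lem:epsq}, which rule out (B).

For the first, note that the $B_l$-component determines $\sigma_{L_l}$. Reconstruction thus gives $r^\varnothing(1,l)\ge c$ for all $l$. If instead $d\lambda^2\ge1$, take $\phi$ with $M\phi=\lambda\phi$ and $\|\phi\|_\pi=1$. Then $S_j=(d\lambda)^{-j}\sum_{x\in L_j}\phi(\sigma_x)$ is a martingale of mean zero, and
\[
\Var S_j=1+(1-\lambda^2)\sum_{i=1}^j(d\lambda^2)^{-i}.
\]
Hence $r^\varnothing(j+1,2j)^2\ge\Var S_j/\Var S_{2j}\ge\frac12$. In either case Lemma~\ref{lem:nec} gives $\tau_h^\varnothing\ge ch^2$, and \eqref{eq:lower} applies.
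\end{proof}

\begin{exa}[Rapid mixing without a log-Sobolev inequality]\label{ex:nolsi}
Let a spin consist of a type in $\{0,1\}$ and a color in $\mathbb Z_3$. Types are independent, and equal $1$ with a small probability $\eta=\eta(d)$. The color of a child is uniform if both it and its parent have type $0$. It equals the color of the parent if their types differ, and is uniform on the other two colors if both have type $1$. This kernel is ergodic and reversible.

The root can influence $L_l$ only along a path from $L_1$ with no two consecutive vertices of type $0$. So $\chi_l\le C(2d)^l\eta^{\lfloor l/2\rfloor}$.

Next let $m=\lfloor l/2\rfloor$, and suppose no downward path of type $1$ joins $L_{m+2}$ to $L_l$. A vertex of type $1$ whose children have type $0$ can be moved to type $0$, taking the color of its parent if it has one. Working upwards, we can give type $0$ to all levels up to $m+2$. For two configurations that agree outside $B_m$, the results agree from level $m+2$ on, and they can then be joined one spin at a time. So $q_l\le d^l\eta^{l-m-1}$. For small $\eta$, Lemma~\ref{lem:epsq} shows that (A) holds.

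Now take a free root, and let $A$ be the event that a fixed path from the root to a leaf has type $1$ and colors $0,1,2,0,1,2,\dots$. The only spin compatible with both $(1,i-1)$ and $(1,i+1)$ is $(1,i)$, so only the two ends of the path can move. Thus $\mathcal E(1_A)\le2\mu(A)$, while the entropy of $1_A$ is $\mu(A)\log(1/\mu(A))\ge h\mu(A)\log(1/\eta)$. The log-Sobolev constant of $\mathcal E$ is therefore $O(1/h)$.
\end{exa}

\section{Results for $k$-coloring}\label{sec:col}

\subsection{Stuck vertices}

Let $k\ge4$. Consider independent draws, each of which is blank with probability $1-p$ and otherwise shows a uniform color from a set of $k-1$ colors. By inclusion--exclusion, $\varphi_d(p)$ is the probability that $d$ draws show all of $k-2$ prescribed colors. Let $\psi_d(p)$ be the probability that they show all $k-1$ colors. Both are non-decreasing in $p$ and in $d$.

Fix $l$ and call the vertices of $L_l$ \emph{stuck}. A vertex $x\in B_l\setminus\{\rho\}$ is \emph{stuck} if each color other than $\sigma_x$ and $\sigma_{\bar x}$ appears on a stuck child of $x$. These are the bad vertices of \cite{SZ}. The root is \emph{frozen} if each color other than $\sigma_\rho$ appears on a stuck child.

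By symmetry of the colors, a non-root vertex $i$ levels above $L_l$ is stuck with probability $p_i$, where $p_0=1$ and $p_{i+1}=\varphi_d(p_i)$. The root is frozen with probability $\psi_d(p_{l-1})$. The sequence $p_i$ decreases to the largest fixed point $p_\infty$ of $\varphi_d$, and $p_\infty>0$ exactly when $d\ge d_k$.

\begin{lem}\label{lem:stuck}
A non-root vertex $x$ that is not stuck can be recolored by moves in $T_x\cap B_l$, of which only the last changes $x$. If the root is frozen, then moves in $B_l$ leave it frozen and do not change its color.
\end{lem}
\begin{proof}
Choose a color $a\notin\{\sigma_x,\sigma_{\bar x}\}$ that appears on no stuck child of $x$. By induction, recolor the children of color $a$, and then give $x$ the color $a$.

For the second claim, let $S$ consist of the root and the vertices joined to it by a path of stuck vertices. Each vertex of $S\cap B_l$ sees every other color among its neighbors in $S$. So no move in $B_l$ changes a color in $S$.
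\end{proof}

The next lemma is the connectivity argument of \cite{SZ}, specialized to colorings.

\begin{lem}\label{lem:qcol}
If $d<d_k$, then $q_l$ decays doubly exponentially.
\end{lem}
\begin{proof}
A stuck vertex of $B_l$ has at least $k-2\ge2$ stuck children, so $p_{i+1}\le\binom d2p_i^2$. Since $p_i\to0$, the decay of $p_i$ is doubly exponential. It suffices to show $q_l\le d^{m+3}p_{l-m-3}$ for large $l$, where $m=\lfloor l/2\rfloor$.

Suppose no vertex of $L_{m+3}$ is stuck in $\sigma$, and let $\sigma'$ agree with $\sigma$ outside $B_m$. For $w\in L_m$ write $\eta_w=\sigma_w$. Every grandchild $y$ of $w$ can be given the color $\eta_w$: first recolor the children of $y$ that have this color, using Lemma~\ref{lem:stuck}. The same moves apply to $\sigma'$. So we may assume that all grandchildren of each $w$ have color $\eta_w$.

By Lemma~\ref{lem:irr}, the restrictions of $\sigma$ and $\sigma'$ to $B_{m+1}$ are joined by moves of the tree $B_{m+1}$. Follow these moves. Before $w\in L_m$ changes from $a$ to $a'$, give its children a color outside $\{a,a',\eta_w\}$. At the end each $w$ has color $\eta_w$ again, and its children can return to their original colors. Thus $\sigma'$ lies in the $B_l$-component of $\sigma$.
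\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}(i)]
For $d=(k-1)^2$, a union bound gives $\varphi_d(\frac12)\ge1-(k-2)e^{-(k-1)/2}\ge\frac12$. So $d_k\le(k-1)^2$, and $d<d_k$ implies $d\lambda^2<1$. The upper bound now follows from Lemma~\ref{lem:qcol} and Corollary~\ref{cor:static}. The corollary also gives the lower bound under reconstruction.

It remains to treat $d\ge d_k$. For $d\le k-2$ we have $\varphi_d(p)\le(k-2)!\,(p/(k-1))^{k-2}<p$. Hence $d\ge k-1$, and the root is frozen with probability at least $\psi_d(p_\infty)>0$. On that event the $B_l$-component determines $\sigma_\rho$, so $r^\varnothing(1,l)\ge c$ for all $l$. Apply Lemma~\ref{lem:nec} and \eqref{eq:lower}.
\end{proof}

\subsection{The two exceptional degrees}

\begin{lem}\label{lem:fixed}
We have $d_4=7$. If $d\ge d_k$, then $p_\infty\ge0.7$ for $k=4$ and $p_\infty\ge0.55$ for $k\ge5$.
\end{lem}
\begin{proof}
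Let $k=4$. Then $\varphi_7(0.7)=0.7009\ldots>0.7$. Given $i$ non-blank draws, two prescribed colors both appear with probability $1-2(2/3)^i+(1/3)^i$. For $i=1,\dots,6$ these numbers are $0,\frac29,\frac49,\frac{50}{81},\frac{20}{27},\frac{602}{729}$, and each is less than $i/6$. Averaging over $i$ gives $\varphi_6(p)<p$ for all $p>0$.

Let $k\ge5$, and put $m=k-2$, $p=p_\infty$, $u=p/(k-1)$ and $z=-d\log(1-u)$. Since $p$ is the largest fixed point and $\varphi_d(1)<1$, we have $\varphi_d'(p)\le1$. Let $n_1,\dots,n_m$ count the draws of the prescribed colors. Russo's formula gives
\[
p\varphi_d'(p)=m\Pr(n_1=1,\ n_2,\dots,n_m\ge1).
\]
The probability $\Pr(n_2,\dots,n_m\ge1\mid n_1=i)$ is non-increasing in $i$. Therefore
\[
1\ge\frac{p\varphi_d'(p)}{\varphi_d(p)}\ge m\Pr(n_1=1\mid n_1\ge1)=\frac{m\,du/(1-u)}{e^z-1}\ge\frac{mz}{e^z-1}.
\]
So $e^z\ge1+mz$. This forces $z\ge1.9$ if $m=3$, and $z\ge2.3$ if $m\ge4$. A union bound gives
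\[
p=\varphi_d(p)\ge1-me^{-z}\ge1-\frac m{1+mz},
\]
which exceeds $0.55$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}(ii)]
Let $d\ge d_k$ and $p=p_\infty$. Let $N$ be the number of draws needed to see all $k-1$ colors. Conditioning on the first draw gives $\psi_{d+1}(p)=p\varphi_d(p)+(1-p)\psi_d(p)$, that is,
\[
\varphi_d(p)=\psi_{d+1}(p)+\frac{1-p}p\Pr(N=d+1).
\]
The waiting time for the last color is an independent geometric summand of $N$, with parameter $p/(k-1)$. Hence $\Pr(N=d+2)\ge(1-\frac p{k-1})\Pr(N=d+1)$. Lemma~\ref{lem:fixed} gives $2p-1\ge p^2/(k-1)$, which is the inequality $1-\frac p{k-1}\ge\frac{1-p}p$. It follows that $\psi_{d+2}(p)\ge\varphi_d(p)=p$.

We finish with the freezing argument of \cite{MP} on the $(d+2)$-ary tree. Call a vertex \emph{forced} if it lies in $L_l$, or if each of the other $k-1$ colors appears on a forced child. The root is forced with probability equal to the $l$-th iterate of $\psi_{d+2}$ at $1$, and this is at least $p>0$. The color of a forced root is determined by $\sigma_{L_l}$, so reconstruction holds.
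\end{proof}

\subsection{Three colors}

We use the height function of a $3$-coloring, which gives lower bounds on the path in \cite{DGJ}. In this subsection $\pi$ is the usual constant.

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
Identify the colors with $\mathbb Z_3$. A coloring $\sigma$ of a tree lifts to a function $\zeta:T\to\mathbb Z$ with $\zeta\equiv\sigma\pmod3$ that changes by $\pm1$ along each edge. The lift is unique up to adding a multiple of $3$. So
\[
F(\sigma)=\exp\Big(\frac{2\pi\mathrm i}{3n}\sum_x\zeta(x)\Big)
\]
is well defined. Rotating the colors multiplies $F$ by $e^{2\pi\mathrm i/3}$. Hence $\mu(F)=0$ and $\Var F=1$.

A vertex can be recolored only if its neighbors all have the same color, and thus the same height. Its height then changes by $2$ and the other heights stay fixed, so $F$ changes by at most $4\pi/(3n)$. The two available colors are equally likely, which gives $\mathcal E(F)\le n(2\pi/(3n))^2$. Therefore $\tau^\varnothing(T)\ge9n/(4\pi^2)$, and \eqref{eq:lower} completes the proof.
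\end{proof}

\subsection{Four colors}

To prove non-reconstruction for $k=4$ and $d=7$, we bound the channel from the root to the leaves by channels that reveal a set containing the input. The comparison uses the less noisy order, as in \cite{GRP} for the Ising model.

Channels are stochastic matrices with input set $[4]$. Write $W\preceq W'$ if
\[
\KL(\nu W\|\nu'W)\le\KL(\nu W'\|\nu'W')\qquad\text{for all input laws }\nu,\nu' .
\]
If $W\preceq W'$, then clearly $MW\preceq MW'$. Also $W^{\otimes7}\preceq W'^{\otimes7}$, where $W^{\otimes7}$ gives seven conditionally independent outputs. To see this, replace one output at a time, and use the chain rule to condition on the other six.

For a law $\nu$ and a vector $v$ with sum zero supported on the support of $\nu$, let $J_W=\sum_y(vW)(y)^2/(\nu W)(y)$, with $0/0=0$. If $J_W\le J_{W'}$ for all such $\nu$ and $v$, then $W\preceq W'$ (see \cite{MaP}). This follows from
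\[
\KL(\alpha\|\alpha')=\int_0^1(1-s)\sum_y\frac{(\alpha_y-\alpha'_y)^2}{s\alpha_y+(1-s)\alpha'_y}\,ds .
\]

Let $E_j$ be the channel that outputs a uniform $j$-element set containing the input. The channel $E_4$ carries no information. For a mixture of channels with disjoint sets of outputs, both $J$ and $\KL$ are linear in the weights.

\begin{lem}\label{lem:ln}
We have $\;ME_1\preceq E_3$, $\;ME_2\preceq\frac19E_2+\frac89E_4\;$ and $\;ME_3\preceq\frac1{24}E_2+\frac{23}{24}E_4$.
\end{lem}
\begin{proof}
The channel $ME_1$ names a uniform color different from the input, so it is $E_3$ up to relabeling. For $j=2,3$, the channel $ME_j$ outputs $S$ on input $a$ with probability $|S\setminus\{a\}|/9$. Let $\sum'$ run over the three partitions of $[4]$ into two pairs $S,S^c$, and put $z_S=\nu(S)\nu(S^c)\le\frac14$. Then
\[
J_{E_2}=\frac13{\sum}'\frac{v(S)^2}{z_S},\qquad J_{ME_2}=\frac13{\sum}'\frac{v(S)^2}{2+z_S},\qquad J_{ME_3}=\frac19\sum_a\frac{v_a^2}{2+\nu_a}.
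\]
Since $2+z_S\ge9z_S$, we have $J_{ME_2}\le J_{E_2}/9$. Since $\sum'v(S)^2=\sum_av_a^2$, we have
\[
J_{ME_3}\le\frac1{18}\sum_av_a^2\le\frac1{24}J_{E_2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:47}
Four-colorings of the $7$-ary tree have non-reconstruction.
\end{lem}
\begin{proof}
Let $V_l$ be the channel from $\sigma_{\bar x}$ to $\sigma_{L_{x,l}}$. Then $V_0=M$ and $V_{l+1}=MV_l^{\otimes7}$, and $V_l^{\otimes7}$ is the channel from $\sigma_\rho$ to $\sigma_{L_{l+1}}$. Let
\[
N(\alpha,\beta)=\alpha E_3+\beta E_2+(1-\alpha-\beta)E_4 .
\]
The output of $N(\alpha,\beta)$ contains $i$ given colors other than the input with probability $s_i$, where
\[
s_1=1-\tfrac13\alpha-\tfrac23\beta,\qquad s_2=1-\tfrac23\alpha-\beta,\qquad s_3=1-\alpha-\beta .
\]
For $N(\alpha,\beta)^{\otimes7}$, the intersection of the seven sets is a sufficient statistic. By symmetry it is the output of $\sum_ja_jE_j$. With $t_i=s_i^7$, inclusion--exclusion gives
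\[
a_1=1-3t_1+3t_2-t_3,\qquad a_2=3(t_1-2t_2+t_3),\qquad a_3=3(t_2-t_3).
\]
By Lemma~\ref{lem:ln}, $V_l\preceq N(\alpha,\beta)$ implies $V_{l+1}\preceq N(\alpha',\beta')$, where
\[
\alpha'=a_1,\qquad\beta'=\tfrac19a_2+\tfrac1{24}a_3 .
\]
Starting from $(\alpha_0,\beta_0)=(1,0)$, this defines a sequence with $V_l\preceq N(\alpha_l,\beta_l)$. It suffices to show that $(\alpha_l,\beta_l)\to0$, since the mutual information between $\sigma_\rho$ and $\sigma_{L_{l+1}}$ is at most $7(\alpha_l+\beta_l)\log4$.

First, $\beta_l\le0.09$ for all $l$. Indeed $s_2\ge\max(2s_1-1,0)$, so
\[
\beta'\le\frac{a_2+a_3}9=\frac{t_1-t_2}3\le\frac13\max_{1/2\le s\le1}\big(s^7-(2s-1)^7\big)=\frac{(2^{7/6}-1)^{-6}}3<0.09 .
\]
The proof is complete once we show that, for $\beta\le0.09$,
\begin{equation}\label{eq:lyap}
G(\alpha,\beta):=\alpha'+2\beta'=1-\tfrac73t_1+\tfrac{23}{12}t_2-\tfrac7{12}t_3\le0.995\,(\alpha+2\beta).
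\end{equation}
Moving $(\alpha,\beta)$ in the direction $(-2,1)$ fixes $\alpha+2\beta$ and $s_1$. It changes $G$ at the rate $7(\frac{23}{36}s_2^6-\frac{21}{36}s_3^6)\ge0$. So we need only consider $\beta=0.09$ and $\alpha=0$.

For $\beta=0.09$, write $\alpha=0.91z$ with $z\in[0,1]$. Each $s_i$ is affine in $z$, and expanding the seventh powers gives
\[
G=\sum_{i=0}^7\binom7iz^i(1-z)^{7-i}g_i,\qquad\alpha+2\beta=\sum_{i=0}^7\binom7iz^i(1-z)^{7-i}(0.18+0.13i),
\]
where
\[
g_i=1-\tfrac73(0.94)^{7-i}(1.91/3)^i+(0.91)^7\big(\tfrac{23}{12}3^{-i}-\tfrac7{12}1_{i=0}\big).
\]
The values of $g_i$, rounded up, are as follows.
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\\hline
g_i&0.176&0.306&0.416&0.567&0.694&0.789&0.856&0.902\\
0.18+0.13i&0.18&0.31&0.44&0.57&0.70&0.83&0.96&1.09
\end{array}
\]
Every ratio is below $0.995$, which proves \eqref{eq:lyap} for $\beta=0.09$.

Finally, $G(0,\beta)=1-\frac73(1-\frac23\beta)^7+\frac43(1-\beta)^7$ vanishes at $0$. It is convex on $[0,0.09]$, because $(91/94)^5>7/9$. So \eqref{eq:lyap} for $\alpha=0$ follows from its validity at $(0,0.09)$.
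\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
By Lemma~\ref{lem:47}, non-reconstruction holds for all $d\le7$. Since $d_4=7$, the first assertion follows from Theorem~\ref{thm:col}(i).

For the lower bound at $d=7$ we count pivotal leaves, as in \cite{TVVY}. Take $l=h$, and let $F$ be the indicator that the root is frozen. Then $\psi_7(0.7)\le\mu(F)\le\psi_7(1)<1$, so $\Var F\ge c$. By Lemma~\ref{lem:stuck}, only moves at leaves can change $F$.

Call a leaf $y$ pivotal if the root is frozen but would not be if $y$ were declared not stuck. Then $\|F-\mu_yF\|^2=\mu(F(1-\mu_yF))$ is at most the probability that $y$ is pivotal. If the leaves are declared stuck independently with probability $p$, the root is frozen with probability $\psi_7(\varphi_7^{\circ(h-1)}(p))$. Russo's formula at $p=1$ gives
\[
\mathcal E(F)\le\psi_7'(p_{h-1})\prod_{i=0}^{h-2}\varphi_7'(p_i).
\]
Each $p_i$ is at least $0.7$, so $\varphi_7'(p_i)\le\frac{14}3(1-\frac{0.7}3)^6<0.95$. Hence $\tau_h^\varnothing\ge c\,(0.95)^{-h}$, and \eqref{eq:lower} gives $\tmix=\Omega(n^{1+c})$.
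\end{proof}

\end{document}
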